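\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbf{P}}
\newcommand{\exptn}{\mathbf{E}}
\newcommand{\pstar}{\mathbf{P}^{*}}
\newcommand{\estar}{\mathbf{E}^{*}}
\newcommand{\PT}{\mathbf{P}_{\T}}
\newcommand{\ET}{\mathbf{E}_{\T}}
\newcommand{\tN}{\tilde{N}_n}
\newcommand{\vconv}{\stackrel{v}{\longrightarrow}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Point process convergence: a short proof]{A short proof of point process convergence for branching random walks with regularly varying steps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bhattacharya, Hazra and Roy that the scaled positions in the $n^{th}$ generation of a supercritical branching random walk with balanced regularly varying steps converge to a Cox cluster process. The proof conditions on the whole family tree and rests on a union bound and a variance bound. The tree is neither cut nor pruned, and no truncation parameter appears. The same argument gives the convergence for almost every fixed tree and, with the Seneta--Heyde normalization, without the Kesten--Stigum condition.
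\end{abstract}

\maketitle

\section{\bf Introduction}

Let $\T$ be the family tree of a Galton--Watson process $\{Z_i\}_{i\ge0}$ with $Z_0=1$ and $\mu:=\exptn(Z_1)\in(1,\infty)$. The martingale $Z_n/\mu^n$ has a finite almost sure limit $W$. By the theorem of \citet{KS66}, $W>0$ almost surely on the event of survival provided that
\begin{equation}\label{eq:KS}
\exptn(Z_1\log^+Z_1)<\infty .
\end{equation}
For a vertex $v$, write $I_v$ for the set of edges on the path from the root to $v$, and $|v|$ for their number. The generation $|e|\ge1$ of an edge $e$ is that of its endpoint farther from the root.

Given $\T$, the edges carry independent copies $X_e$ of a real random variable $X$. We assume that
\begin{equation}\label{eq:RV}
\prob(|X|>x)=x^{-\alpha}L(x)
\end{equation}
with $\alpha>0$ and $L$ slowly varying at infinity, and that, as $x\to\infty$,
\begin{equation}\label{eq:balance}
\frac{\prob(X>x)}{\prob(|X|>x)}\to p,\qquad \frac{\prob(X<-x)}{\prob(|X|>x)}\to q=1-p
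\end{equation}
for some $p\in[0,1]$. The positions $S_v=\sum_{e\in I_v}X_e$ form the branching random walk.

For steps with exponential moments, the extremes of this process move at linear speed; see \citet{A13} for the limit law of the extreme position and \citet{M17} for the extremal point process, whose form was predicted by \citet{BD11}. For regularly varying steps, \citet{D83} found that the maximum grows exponentially and has a mixed Fr\'echet limit law. \citet{BHR17} then showed that the point process of all scaled positions converges to a Cox cluster process.

Their proof first replaces positions by single large steps. It then cuts the tree $K$ generations above the $n^{th}$, prunes the resulting subtrees to at most $B$ children per vertex, applies multivariate regular variation on each finite tree, and lets $n$, $B$ and $K$ tend to infinity in turn. Cutting and pruning reappear in the extensions of \citet{BHR18}, \citet{BMPR19} and \citet{BP21}. The closest simplification that we know is in the work of \citet{RSZ22} on branching L\'evy processes. They avoid pruning by conditioning on the genealogy of each subtree, but they keep the cut and the iterated limit, and their one large jump lemma needs further limits and a tightness argument. For other classes of heavy tails, \citet{DG22} use trimming and decoupling, and \citet{BDGP25} use stopping lines.

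The aim of this note is to prove the theorem of \citet{BHR17}, under its original hypotheses, without any of these operations on the tree. Instead of the independence of subtrees, we start from the independence of the steps given the \emph{whole} tree. Two observations then suffice. First, outside an event of small probability, the integral of a test function against the point process is squeezed between two sums of conditionally independent terms. This removes the need for a metric on point measures or a tightness argument. Second, the conditional Laplace transform of each sum is exactly the exponential of a sum of \emph{bounded} functions of descendant counts. Boundedness makes a variance estimate available for any offspring law with finite mean, and this replaces both cutting and pruning.

Several ingredients are borrowed. The one large jump principle for this model is due to \citet{D83}, and the auxiliary process \eqref{eq:tN} and its weighted form come from \citet{BHR17}. The union bound excluding two large steps on one path is used in both papers and, for general trees, by \citet{M16}; we take the threshold used by \citet{RHRS19}. Lemma~\ref{lem:lln} is an elementary instance of the laws of large numbers for random characteristics and fringe subtrees (\citealp{N81}; \citealp{A91}). One special case of it counts the edges having a descendant in generation $n$. That count accounts for the constant in Durrett's theorem, and a similar count centres the maximum in \citet{SR26}. No result of the papers named in this paragraph is assumed below.

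Section~\ref{sec:results} states the theorem and two extensions. Section~\ref{sec:outline} derives the theorem from three lemmas, and Section~\ref{sec:proofs} proves the lemmas and the extensions.

\section{\bf The Results}\label{sec:results}

Let $\E=[-\infty,\infty]\setminus\{0\}$, and let $\mathscr{M}$ be the space of Radon point measures on $\E$ with the vague topology. We regard a function $g\in C_c^+(\E)$ as a non-negative continuous function on $[-\infty,\infty]$ that vanishes near $0$, and we write $N(g)=\int g\,dN$. Point processes converge weakly in $\mathscr{M}$ if and only if the expectations of $e^{-N(g)}$ converge to the corresponding expectation for the limit, for every $g\in C_c^+(\E)$ \citep[Proposition~3.19]{R87}.

As usual under \eqref{eq:RV} and \eqref{eq:balance}, choose $b_n>0$ with
\begin{equation}\label{eq:bn}
\mu^n\,\prob(X/b_n\in\cdot)\vconv\nu_\alpha\quad\text{on }\E,
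\end{equation}
where $\nu_\alpha$ has density $\alpha p x^{-\alpha-1}$ on $(0,\infty)$, has density $\alpha q|x|^{-\alpha-1}$ on $(-\infty,0)$, and gives no mass to $\pm\infty$. In particular, $\mu^n\prob(|X|>tb_n)\to t^{-\alpha}$ for $t>0$. The point processes of interest are
\[
N_n=\sum_{|v|=n}\delta_{S_v/b_n},\qquad n\ge1,
\]
with atoms at $0$ discarded. We write $\pstar,\estar$ for probability and expectation conditioned on survival, and $\PT,\ET$ for probability and expectation given $\T$.

To describe the limit, put
\begin{equation}\label{eq:gamma}
r=\sum_{i=0}^\infty\frac{\prob(Z_i>0)}{\mu^{i}},\qquad
\gamma(k)=\frac1r\sum_{i=0}^\infty\frac{\prob(Z_i=k)}{\mu^{i}},\quad k\ge1 .
\end{equation}
Let $T_1,T_2,\dots$ be i.i.d.\ with mass function $\gamma$, and let $\sum_l\delta_{j_l}$ be a Poisson random measure with mean measure $\nu_\alpha$. These two objects are independent of each other and of the branching random walk. For $w>0$ and $g\in C_c^+(\E)$, set
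\[
N^{w}=\sum_{l=1}^\infty T_l\,\delta_{(rw)^{1/\alpha}j_l},\qquad
J(g)=\int_{\E}\sum_{i=0}^\infty\frac1{\mu^i}\,\exptn\big(1-e^{-Z_ig(x)}\big)\,\nu_\alpha(dx).
\]
The following is Theorem~2.1 of \citet{BHR17}.

\begin{thm}\label{thm:main}
Assume \eqref{eq:KS}, \eqref{eq:RV} and \eqref{eq:balance}, and let $b_n$ satisfy \eqref{eq:bn}. Under $\pstar$, $N_n$ converges weakly in $\mathscr{M}$ to the Cox cluster process
\[
N_*=\sum_{l=1}^\infty T_l\,\delta_{(rW)^{1/\alpha}j_l},
\]
whose Laplace functional is
\begin{equation}\label{eq:laplace}
\estar\big(e^{-N_*(g)}\big)=\estar\big(e^{-WJ(g)}\big),\qquad g\in C_c^+(\E).
\end{equation}
\end{thm}

The next two statements come from the same proof. They are not needed for Theorem~\ref{thm:main}.

\subsection{Convergence for a fixed tree}
There is no need to average over the genealogy.

\begin{thm}\label{thm:quenched}
Under the hypotheses of Theorem~\ref{thm:main}, for $\pstar$-almost every $\T$ the law of $N_n$ under $\PT$ converges weakly to the law of $N^w$ with $w=W(\T)$.
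\end{thm}

\subsection{Beyond the Kesten--Stigum condition}
Assume only that $1<\mu<\infty$. By the theorem of \citet{S68} and \citet{H70} (see also \citealp[Section~I.10]{AN72}), there are constants $c_n>0$ with $c_{n+1}/c_n\to\mu$ such that $Z_n/c_n$ converges almost surely to a finite limit $W'$, and $W'>0$ almost surely on survival.

\begin{thm}\label{thm:SH}
Assume \eqref{eq:RV} and \eqref{eq:balance}, and choose $b_n$ so that $c_n\prob(X/b_n\in\cdot)\vconv\nu_\alpha$. Then the conclusions of Theorems~\ref{thm:main} and~\ref{thm:quenched} hold with $W'$ in place of $W$, and with the same $r$, $\gamma$ and $J$.
\end{thm}

\section{\bf Outline of Proof of Theorem~\ref{thm:main}}\label{sec:outline}

Fix $g\in C_c^+(\E)$ and $\delta>0$ such that $g=0$ on $[-2\delta,2\delta]$. We consider only $n\ge1/\delta$. In the three lemmas, ``almost surely'' refers to the unconditioned measure $\prob$. For an edge $e$ with $|e|\le n$, let
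\[
A_{n,e}=\#\{v:\ |v|=n,\ e\in I_v\}
\]
be its number of descendants in generation $n$. For measurable $h:\R\to[0,\infty)$, put
\begin{equation}\label{eq:tN}
\tN(h)=\sum_{|v|=n}\sum_{e\in I_v}h(X_e/b_n)=\sum_{|e|\le n}A_{n,e}\,h(X_e/b_n).
\end{equation}
Given $\T$, the terms of the last sum are independent.

\subsection{One large jump}
The small steps on a path shift its endpoint only slightly, and we absorb that shift into the test function. For $x\in\R$, define
\[
g_n^-(x)=\min_{|t|\le1/n}g(x+t),\qquad g_n^+(x)=\max_{|t|\le1/n}g(x+t).
\]
Since $g$ is uniformly continuous on $\R$, these functions are continuous, and
\begin{equation}\label{eq:gn}
g_n^\pm=0\ \text{ on }[-\delta,\delta],\qquad \|g_n^\pm-g\|_\infty\to0 .
\end{equation}
Let $G_n$ be the event that no path $I_v$ with $|v|=n$ contains two edges with $|X_e|>b_n/n^2$.

\begin{lemma}\label{lem:jump}
On $G_n$ we have $\tN(g_n^-)\le N_n(g)\le\tN(g_n^+)$. Moreover, $\PT(G_n^c)\to0$ almost surely.
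\end{lemma}

\subsection{Counting descendants}
Apart from the growth of $Z_n$, the following law of large numbers is all that we need to know about the tree.

\begin{lemma}\label{lem:lln}
Let $C<\infty$, and let $\varphi_n:\{0,1,2,\dots\}\to[0,C]$ be deterministic functions converging pointwise to $\varphi$. Then, almost surely,
\begin{equation}\label{eq:lln}
\frac1{\mu^n}\sum_{|e|\le n}\varphi_n(A_{n,e})\longrightarrow W\sum_{i=0}^\infty\frac{\exptn\varphi(Z_i)}{\mu^i}.
\end{equation}
\end{lemma}

\subsection{The conditional Laplace transform}
The logarithm of the conditional Laplace transform of \eqref{eq:tN} has the form of the left side of \eqref{eq:lln}, up to sign. This gives the last lemma.

\begin{lemma}\label{lem:laplace}
For either choice of sign, $\ET\big(e^{-\tN(g_n^\pm)}\big)\to e^{-WJ(g)}$ almost surely.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
The first part of Lemma~\ref{lem:jump} gives
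\[
\ET\big(e^{-\tN(g_n^+)}\big)-\PT(G_n^c)\le\ET\big(e^{-N_n(g)}\big)\le\ET\big(e^{-\tN(g_n^-)}\big)+\PT(G_n^c).
\]
By its second part and Lemma~\ref{lem:laplace},
\begin{equation}\label{eq:key}
\ET\big(e^{-N_n(g)}\big)\longrightarrow e^{-WJ(g)}\quad\text{almost surely}.
\end{equation}
Survival is determined by $\T$, so bounded convergence yields $\estar(e^{-N_n(g)})\to\estar(e^{-WJ(g)})$.

It remains to recognize this limit. Let $w>0$. Almost surely only finitely many $j_l$ lie outside each neighbourhood of $0$, so $N^w\in\mathscr{M}$. By the scaling of $\nu_\alpha$ and independent marking, the points $(T_l,(rw)^{1/\alpha}j_l)$ form a Poisson random measure with mean measure $rw\,\gamma\otimes\nu_\alpha$. The formula for its Laplace functional \citep[Propositions~3.6 and~3.8]{R87} and \eqref{eq:gamma} give
\begin{equation}\label{eq:Nw}
\exptn\big(e^{-N^w(g)}\big)=\exp\Big\{-rw\sum_{k\ge1}\gamma(k)\int_\E\big(1-e^{-kg}\big)\,d\nu_\alpha\Big\}=e^{-wJ(g)}.
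\end{equation}
Under $\pstar$, the variable $W$ is positive by \eqref{eq:KS} and is independent of $\{T_l,j_l\}$. Conditioning on it gives \eqref{eq:laplace}. Hence the Laplace functionals of $N_n$ converge to that of $N_*$. \qed

\section{\bf Rest of the Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:jump}}
Suppose that $G_n$ occurs and $|v|=n$. List the numbers $X_e/b_n$, $e\in I_v$, as $x_1,\dots,x_n$, with $x_1$ largest in absolute value. Then $|x_i|\le n^{-2}\le\delta$ for $i\ge2$. Hence $g_n^\pm(x_i)=0$ for $i\ge2$, and $|S_v/b_n-x_1|\le1/n$. It follows that
\[
\sum_{i=1}^ng_n^-(x_i)=g_n^-(x_1)\le g(S_v/b_n)\le g_n^+(x_1)=\sum_{i=1}^ng_n^+(x_i).
\]
Summing over $v$ proves the first claim.

Since $\log L(x)/\log x\to0$ \citep[Proposition~1.3.6]{BGT87}, we have $\log\prob(|X|>x)\sim-\alpha\log x$ as $x\to\infty$. As $\mu^n\prob(|X|>b_n)\to1$, it follows that $b_n\to\infty$ and $\alpha\log b_n\sim n\log\mu$. Thus $\log(b_n/n^2)\sim\log b_n$, and so $\prob(|X|>b_n/n^2)=\mu^{-n+o(n)}$. A union bound over paths and pairs of edges now gives
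\begin{equation}\label{eq:union}
\PT(G_n^c)\le Z_n\,n^2\,\prob(|X|>b_n/n^2)^2=Z_n\,\mu^{-2n+o(n)} .
\end{equation}
This tends to $0$ whenever $Z_n/\mu^n$ is bounded, hence almost surely. \qed

\subsection{Proof of Lemma~\ref{lem:lln}}
Let $0\le i<n$. Given the first $n-i$ generations of $\T$, the $Z_{n-i}$ variables $A_{n,e}$ with $|e|=n-i$ are independent copies of $Z_i$. So
\[
\Delta_{n,i}:=\sum_{|e|=n-i}\big(\varphi_n(A_{n,e})-\exptn\varphi_n(Z_i)\big)
\]
is conditionally a sum of $Z_{n-i}$ independent centred terms bounded by $C$. Therefore $\exptn(\Delta_{n,i}^2)\le C^2\exptn(Z_{n-i})\le C^2\mu^n$. Sorting the edges by generation,
\begin{equation}\label{eq:split}
\frac1{\mu^n}\sum_{|e|\le n}\varphi_n(A_{n,e})=\sum_{i=0}^{n-1}\frac{Z_{n-i}}{\mu^{n}}\,\exptn\varphi_n(Z_i)+\frac1{\mu^n}\sum_{i=0}^{n-1}\Delta_{n,i}.
\end{equation}
By the triangle inequality, the last term has $L^1$ norm at most $Cn\mu^{-n/2}$. This is summable in $n$, so the term tends to $0$ almost surely. In the first sum on the right, the $i^{th}$ summand tends to $W\mu^{-i}\exptn\varphi(Z_i)$ and is at most $C\mu^{-i}\sup_m(Z_m/\mu^m)$. The supremum is almost surely finite, so dominated convergence gives \eqref{eq:lln}. \qed

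\subsection{Proof of Lemma~\ref{lem:laplace}}
Fix the sign. For integers $k\ge0$, put
\[
a_n(k)=\exptn\big(1-e^{-kg_n^\pm(X/b_n)}\big),\qquad \varphi_n(k)=-\mu^n\log\big(1-a_n(k)\big).
\]
The steps are independent given $\T$, so \eqref{eq:tN} gives the identity
\begin{equation}\label{eq:product}
\ET\big(e^{-\tN(g_n^\pm)}\big)=\prod_{|e|\le n}\big(1-a_n(A_{n,e})\big)=\exp\Big\{-\frac1{\mu^n}\sum_{|e|\le n}\varphi_n(A_{n,e})\Big\}.
\end{equation}
We check the hypotheses of Lemma~\ref{lem:lln}. Let $p_n=\prob(|X|>\delta b_n)$, so that $\mu^np_n\to\delta^{-\alpha}$. By \eqref{eq:gn}, $0\le a_n(k)\le p_n$ for all $k$, and replacing $g_n^\pm$ by $g$ changes $a_n(k)$ by at most $k\|g_n^\pm-g\|_\infty\,p_n=o(\mu^{-n})$. Applying \eqref{eq:bn} to $1-e^{-kg}\in C_c^+(\E)$, we get
\[
\mu^na_n(k)\longrightarrow\varphi(k):=\int_\E\big(1-e^{-kg}\big)\,d\nu_\alpha .
\]
Discard the finitely many $n$ with $p_n>1/2$. Since $a\le-\log(1-a)\le a/(1-a)$ for $0\le a<1$,
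\[
\mu^na_n(k)\le\varphi_n(k)\le\frac{\mu^na_n(k)}{1-p_n}\le2\mu^np_n .
\]
Thus the $\varphi_n$ are uniformly bounded and converge pointwise to $\varphi$. Finally, $\sum_{i\ge0}\mu^{-i}\exptn\varphi(Z_i)=J(g)$ by Tonelli's theorem, and Lemma~\ref{lem:lln} applied to \eqref{eq:product} completes the proof. \qed

\medskip
Theorem~\ref{thm:main} is now fully proved. We turn to the two extensions.

\subsection{Proof of Theorem~\ref{thm:quenched}}
In view of \eqref{eq:Nw}, it suffices to show that the null set in \eqref{eq:key} can be chosen independently of $g$. The bound \eqref{eq:union} does not involve $g$, so we only need one null set in Lemma~\ref{lem:lln} for all sequences $\{\varphi_n\}$. For $k\ge0$, put
\[
m_n(k)=\mu^{-n}\,\#\{e:\ |e|\le n,\ A_{n,e}=k\},\qquad m(k)=\sum_{i\ge0}\mu^{-i}\prob(Z_i=k).
\]
Apply Lemma~\ref{lem:lln} to the indicator of each $k$ and to the constant function $1$. Off a single null set, $m_n(k)\to Wm(k)$ for every $k$, and $\sum_km_n(k)\to W\sum_km(k)<\infty$. Scheff\'e's lemma then gives $\sum_k|m_n(k)-Wm(k)|\to0$. For any $\{\varphi_n\}$ as in Lemma~\ref{lem:lln}, the two sides of \eqref{eq:lln} differ by at most
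\[
C\sum_k|m_n(k)-Wm(k)|+W\sum_km(k)\,|\varphi_n(k)-\varphi(k)|,
\]
which tends to $0$ off the same null set. \qed

\subsection{Proof of Theorem~\ref{thm:SH}}
Replace the normalizing factor $\mu^n$ by $c_n$ in \eqref{eq:lln}, in \eqref{eq:split}, in the proof of Lemma~\ref{lem:laplace} and in the definition of $m_n$, and replace $W$ by $W'$. Three estimates must be checked again. Note that $c_n=\mu^{n+o(n)}$.

First, we still have $\alpha\log b_n\sim n\log\mu$, so \eqref{eq:union} holds. Its right side tends to $0$ almost surely because $Z_n/c_n$ is bounded. Second, the last term of \eqref{eq:split} has $L^1$ norm at most $Cn\mu^{n/2}/c_n$, which is summable. Third, fix $\lambda\in(1,\mu)$. Since $c_j/c_{j+1}\le1/\lambda$ for all but finitely many $j$, there is a constant $C'$ with $c_{n-i}/c_n\le C'\lambda^{-i}$ for all $0\le i<n$. Hence
\[
\frac{Z_{n-i}}{c_n}=\frac{c_{n-i}}{c_n}\cdot\frac{Z_{n-i}}{c_{n-i}}
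\]
is at most $C'\lambda^{-i}\sup_m(Z_m/c_m)$, and it tends to $\mu^{-i}W'$ for each fixed $i$. Dominated convergence therefore applies in \eqref{eq:split} as before. Condition \eqref{eq:KS} was used only to ensure that $W>0$ under $\pstar$, and $W'$ has this property. The remaining steps are unchanged. \qed

\end{document}
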